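\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\nm}[2]{\|#1\|_{\BMO^{#2}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Sharp comparison of $\BMO^p$ norms below $p=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B35; Secondary 26D15, 45D05}
\keywords{BMO, norm equivalence, sharp constants, rearrangement, Volterra equation}

\begin{abstract}
We find the best constant in the inequality $\nm\vf q\le C\nm\vf p$ on an interval for $p=1<q$ and for $3/2\le p\le2\le q$. In the second range the optimizer is a two-sided logarithm. We give a necessary and sufficient condition for this logarithm to be optimal and show that it is not optimal when $q=2$ and $p\le7/5$. For $p=1$, one piecewise power function maximizes every convex functional. The proofs rest on a description, by linear inequalities, of the distributions of functions in a $\BMO^p$ ball, valid for all $p\ge1$. We also show that the equivalence constants stay bounded as $p\to0$.
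\end{abstract}
\maketitle

\section{Introduction}

Let $Q=(0,1)$. For a real-valued $\vf\in L^1(Q)$, an interval $J\subset Q$, and $p>0$, put
\[
\av\vf J=\frac1{|J|}\int_J\vf,\qquad
\Delta_p(\vf,J)=\av{|\vf-\av\vf J|^p}J,\qquad
\nm\vf p=\sup_{J\subset Q}\Delta_p(\vf,J)^{1/p}.
\]
Averages without a subscript are taken over $Q$. All these (quasi-)norms define the same space $\BMO$, and they increase with $p$. For $p<q$, let $C(p,q)$ be the least constant in the reverse inequality
\[
\nm\vf q\le C(p,q)\nm\vf p.
\]
Rescaling subintervals to $Q$ shows that
\begin{equation}\label{def}
C(p,q)^q=\sup\{\ave{|\vf|^q}:\ \ave\vf=0,\ \nm\vf p\le1\}.
\end{equation}

Slavin and Vasyunin \cite{sv} posed the problem of comparing each $\BMO^p$ norm sharply with the $\BMO^2$ norm. They solved it for exponents above $2$ by proving that $C(2,q)^q=\frac12\Gamma(q+1)$. Below $2$, the problem is to find $c_p=1/C(p,2)$, the best constant in
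\[
c_p\nm\vf2\le\nm\vf p,\qquad 0<p<2.
\]
Here they proved that
\begin{equation}\label{old}
c_p^p\ge2^{p-2}\quad(0<p\le1),\qquad c_p^p\ge\tfrac12\Gamma(p+1)\quad(1\le p<2),
\end{equation}
and left open whether these bounds are sharp \cite[Remark 2.3]{sv}.

Sharp estimates under a bound on the $\BMO^2$ norm are now well understood: see \cite{iosvz,sz1} for the general Bellman function theory and \cite{svz,vzz} for multiplicative inequalities. Under a bound on another norm, the known sharp results mainly concern exponential decay. For $p=1$, Korenovskii \cite{k1} found the best exponent in the John--Nirenberg inequality, and Lerner \cite{le} found the best factor in front of it. Slavin \cite{s} for $1\le p\le2$, and Slavin and Vasyunin \cite{sv2} for $p>2$, showed that the critical exponent is $\omega(p)^{1/p}$, where
\[
\omega(p)=\int_0^\infty|t-1|^pe^{-t}\,dt=\frac1e\Big(\Gamma(p+1)+\int_0^1t^pe^t\,dt\Big).
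\]
For cubes in $\mathbb R^n$, Xie \cite{x} has recently obtained dimension-free, though not sharp, constants. To our knowledge, $C(p,q)$ has not been computed for any $p\ne2$.

We compute it for $p=1$ and for $3/2\le p\le2\le q$. In particular,
\begin{equation}\label{cp}
c_1=0.594\ldots,\qquad
c_p=\big(\tfrac12\Gamma(p+1)\big)^{1/2}\,\omega(p)^{\frac1p-\frac12}\quad\text{for }\tfrac32\le p<2,
\end{equation}
where $c_1$ is given by an explicit series. It is natural to expect the second formula to hold on all of $[1,2)$, but we prove that it fails for $1\le p\le7/5$. We also show that \eqref{old} is not sharp for any $p\in(0,2)$ and has the wrong order as $p\to0$.

The obstacle to a Bellman function approach, pointed out in \cite{s}, is that for $p\ne2$ the $p$-oscillation is not a function of finitely many averages. We work with the whole distribution of $\vf$, a point of view also taken in \cite{sz2}. The rising sun lemma turns the norm bound into a family of linear inequalities for the distribution, and no information is lost in doing so. Thus \eqref{def} is a linear program. For the logarithmic candidate, the Lagrange multipliers form a weight that solves a Volterra equation, and the candidate is optimal exactly when this weight is non-negative.

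Section~\ref{results} states the results. Section~\ref{linear} derives the linear constraints, Section~\ref{weight} integrates them against the weight, and Section~\ref{sign} studies the sign of the weight. The optimizers are treated in Section~\ref{optimizers}. Section~\ref{proofs} completes the proofs, and Section~\ref{other} records further consequences.

\section{Sharp inequalities}\label{results}

For $1\le p<q$, let
\[
\Lambda(p,q)=\Big(\frac{\Gamma(q+1)}{\Gamma(p+1)}\Big)^{1/q}\omega(p)^{\frac1q-\frac1p},\qquad
w=\frac{\omega(p)}{\Gamma(p+1)},
\]
and
\[
\vf_p(t)=\log_+\frac w{2t}-\log_+\frac w{2(1-t)}.
\]
For $p=2$ we have $w=\frac12$, and $\vf_2$ is the optimizer found in \cite{sv}.

\begin{theorem}\label{A}
Let $3/2\le p\le2\le q$ and $p<q$. Then every $\vf\in\BMO$ satisfies
\begin{equation}\label{osc}
\Delta_q(\vf,Q)\le\frac{\Gamma(q+1)}{\Gamma(p+1)}
\bigg(\frac{\nm\vf p}{\omega(p)^{1/p}}\bigg)^{q-p}\Delta_p(\vf,Q),
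\end{equation}
and $C(p,q)=\Lambda(p,q)$. Both constants are attained by $\vf_p$.
\end{theorem}

For $p=1$ the optimizer has a different form. Let $t_n=\big(\frac n{n+1}\big)^{n(n+1)}$, so that $t_1=\frac14$ and $t_n\downarrow0$. Define
\[
\vf_\star(t)=
\begin{cases}
\frac{n-1}2\,t^{-1/n},&t_n<t\le t_{n-1},\ n\ge2,\\
0,&\frac14<t<\frac34,\\
-\vf_\star(1-t),&\frac34\le t<1.
\end{cases}
\]

\begin{theorem}\label{B}
We have $\nm{\vf_\star}1=1$. If $\nm\vf1\le\ve$ and $f\colon\mathbb R\to\mathbb R$ is convex, then
\begin{equation}\label{convex}
\ave{f(\vf-\ave\vf)}\le\ave{f(\ve\vf_\star)}.
\end{equation}
Consequently, for every $q>1$,
\begin{equation}\label{series}
C(1,q)^q=2\sum_{n=2}^\infty\Big(\frac{n-1}2\Big)^q\int_{t_n}^{t_{n-1}}t^{-q/n}\,dt.
\end{equation}
In particular, $C(1,2)=1.681\ldots$, whereas $\Lambda(1,2)=\sqrt e=1.648\ldots$
\end{theorem}

The next theorem says exactly when the logarithm is optimal. For $a>0$, $p>1$, and $x>0$, put
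\[
E_a(x)=\frac{x^{a-1}}{\Gamma(a)},\qquad k_p(x)=\gamma|x-1|^{p-2},\qquad
\frac1\gamma=\int_0^\infty|x-1|^{p-2}e^{-x}\,dx.
\]
With $*$ denoting convolution on $[0,\infty)$, let $\nu_{p,q}$ be the unique locally integrable solution of
\begin{equation}\label{volterra}
\nu=E_{p-1}-E_{q-1}+k_p*\nu.
\end{equation}

\begin{theorem}\label{C}
Let $1<p<q$. Then $C(p,q)\ge\Lambda(p,q)$, with equality if and only if $\nu_{p,q}\ge0$ almost everywhere. For $1<p\le7/5$ we have $C(p,2)>\Lambda(p,2)$.
\end{theorem}

These results rest on the following description of the $\BMO^p$ ball. Given $p\ge1$ and $\ve,\theta>0$, let
\[
h_\theta(x)=|x|^p-\ve^p+\frac{\theta^p-\ve^p}\theta\,x,\qquad
g_\theta=h_\theta\,\chi_{(-\theta,\infty)}.
\]

\begin{theorem}\label{D}
Let $p\ge1$ and $\ve>0$, and let $\mu$ be a probability measure on $\mathbb R$ with finite $p$-th moment and mean zero. The following are equivalent.
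\begin{enumerate}
\item[(a)] Some $\vf$ with distribution $\mu$ satisfies $\nm\vf p\le\ve$.
\item[(b)] $\int g_\theta(\pm x-m)\,d\mu(x)\le0$ for all $m\ge0$, all $\theta>0$, and both signs.
\item[(c)] The non-increasing $\vf$ with distribution $\mu$ satisfies $\nm\vf p\le\ve$.
\end{enumerate}
Hence, for all $1\le p<q$, $C(p,q)^q$ is the supremum of $\int|x|^q\,d\mu$ over the measures $\mu$ satisfying {\rm(b)} with $\ve=1$.
\end{theorem}

The implication (a)$\Rightarrow$(c) says that monotone rearrangement does not increase the $\BMO^p$ norm. Klemes \cite{kl} proved this for $p=1$ and asserted it for $p>1$. The case $p=2$ is in \cite{sz1}. Abdrakhmanov, Slavin, and Zatitskii \cite{asz} report that they could not extend Klemes's argument, and they prove the analogue for the norm in which the mean is replaced by the best constant. Their proof uses an inequality akin to (b) with $\theta=\ve$.

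For small exponents we use
\[
\nm\vf0=\sup_{J\subset Q}\exp\av{\log|\vf-\av\vf J|}J,
\]
which is at most $\nm\vf p$ for every $p>0$.

\begin{theorem}\label{E}
Every $\vf\in L^1(Q)$ satisfies $\nm\vf1\le3.6\,\nm\vf0$. Consequently, $c_p\ge c_1/3.6>0.16$ for all $p\in(0,2)$.
\end{theorem}

Thus $\BMO^0$, defined in this way, coincides with $\BMO$. The strict inclusion stated in \cite[Section 9.1]{sv} was inferred from an oscillation over a single interval. The last result answers the question in \cite[Remark 2.3]{sv}.

\begin{corollary}\label{F}
The inequalities \eqref{old} are strict for every $p\in(0,2)$.
\end{corollary}

\begin{remark}
We do not obtain $c_p$ in closed form for all $p$. For $1<p<3/2$ we have the linear program of Theorem~\ref{D} and the bounds
\[
\max\big\{c_1,\ c_{3/2}^{6/p-3}\big\}\le c_p\le1/\Lambda(p,2);
\]
see \eqref{holder}. We have not determined the sign of $\nu_{p,2}$ for $7/5<p<3/2$. For $0<p<1$ we determine $c_p$ only up to an absolute factor.
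\end{remark}

\section{Distributions and linear constraints}\label{linear}

We use the rising sun lemma of F.~Riesz in the following form; see \cite{kl} or \cite[Lemma 2.1]{le}.

\begin{lemma}\label{sun}
If $\vf\in L^1(Q)$ and $m\ge\ave\vf$, then there is an at most countable, possibly empty, family of disjoint intervals $I_j\subset Q$ such that $\av\vf{I_j}=m$ and $\vf\le m$ almost everywhere outside $\bigcup I_j$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{D}]
The function $h_\theta$ is convex, $h_\theta(-\theta)=0$, and $h_\theta(0)<0$. Therefore
\begin{equation}\label{gh}
g_\theta\le h_\theta\ \text{ on }\mathbb R,\qquad g_\theta\le0\ \text{ on }(-\infty,0].
\end{equation}

(a)$\Rightarrow$(b). Apply Lemma~\ref{sun} at the level $m$. The linear term of $h_\theta(\vf-m)$ has zero integral over each $I_j$, so \eqref{gh} gives
\begin{equation}\label{sunest}
\int_Qg_\theta(\vf-m)\le\sum_j\int_{I_j}h_\theta(\vf-m)
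=\sum_j|I_j|\big(\Delta_p(\vf,I_j)-\ve^p\big)\le0.
\end{equation}
The same argument applies to $-\vf$.

(b)$\Rightarrow$(c). Let $\vf$ be non-increasing with distribution $\mu$, and suppose that $\Delta_p(\vf,J)>\ve^p$ for some $J=(a,b)$. By continuity we may assume $0<a<b<1$. Replacing $\vf(t)$ with $-\vf(1-t)$ if necessary, we may also assume $m=\av\vf J\ge0$. Since $\vf$ is not constant on $J$, the number $\theta=m-\vf(b-)$ is positive. We have $\vf-m\ge-\theta$ on $(0,b)$ and $\vf-m\le-\theta$ on $(b,1)$. Hence
\begin{equation}\label{0b}
\int_0^bh_\theta(\vf-m)=\int_Qg_\theta(\vf-m)\le0.
\end{equation}
On the other hand, $\int_Jh_\theta(\vf-m)>0$. So $h_\theta(x_0)>0$ for some value $x_0>-\theta$ taken by $\vf-m$ on $J$. By convexity, $h_\theta>0$ on $[x_0,\infty)$, and thus $h_\theta(\vf-m)>0$ on $(0,a)$. This contradicts \eqref{0b}.

The implication (c)$\Rightarrow$(a) is trivial, and the last assertion follows from \eqref{def}.
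\end{proof}

The following consequence will shorten the verification of the optimizers. For $p=1$ it is classical; see \cite{k2}.

\begin{corollary}\label{ends}
If $p\ge1$ and $\vf\in L^p(Q)$ is non-increasing with $\vf(1-t)=-\vf(t)$ almost everywhere, then
\[
\nm\vf p^p=\sup_{0<b\le1}\Delta_p(\vf,(0,b)).
\]
\end{corollary}

\begin{proof}
For such $\vf$, the family in Lemma~\ref{sun} can be taken to be empty or to consist of one interval $(0,b)$. So \eqref{sunest} holds whenever $\ve^p$ is at least the supremum above. By symmetry this gives (b), and hence (c).
\end{proof}

\section{The weight and the upper estimate}\label{weight}

We recall a standard fact about Volterra equations. If $u$ and $\rho$ are locally integrable on $[0,\infty)$, then $\nu=u+\rho*\nu$ has a unique locally integrable solution, namely $u+\rho*u+\rho*\rho*u+\cdots$. In particular,
\begin{equation}\label{positive}
u\ge0\ \text{ and }\ \rho\ge0\ \text{ on }(0,X)\quad\Longrightarrow\quad\nu\ge0\ \text{ on }(0,X).
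\end{equation}
Such inequalities are understood almost everywhere. We also use $E_a*E_b=E_{a+b}$ and the operation
\[
\tilde f(x)=\int_0^\infty f(x+z)e^{-z}\,dz,\qquad\text{for which}\quad\tilde f'=\tilde f-f.
\]

Fix $1<p<q$ and write $\omega=\omega(p)$, $k=k_p$, $\nu=\nu_{p,q}$,
\[
v=E_{p-1}-E_{q-1},\qquad F=E_{q+1}-E_{p+1},\qquad\kappa=p-1+\omega.
\]
Note that $\tilde k(0)=\tilde E_a(0)=1$, so $\tilde v(0)=0$. Take $\ve^p=\omega$ and $\theta=1$, and set
\[
G(y)=g_1(y-1)=\big(|y-1|^p-1+(1-\omega)y\big)\chi_{(0,\infty)}(y).
\]

\begin{lemma}\label{ident}
We have $G*\nu=\kappa F$ and $\tilde v+\tilde k*\nu=0$.
\end{lemma}

\begin{proof}
By the definition of $G$, we have $G(0)=0$, $G'(0+)=-\kappa$, and $\int_0^\infty G(y)e^{-y}dy=0$. Two integrations by parts give $\int_0^\infty G''(y)e^{-y}dy=\kappa$. Since $G''$ is a multiple of $k$, it follows that $G''=\kappa k$ on $(0,\infty)$. Thus $G=\kappa(E_2*k-E_2)$, and
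\[
G*\nu=\kappa E_2*(k*\nu-\nu)=-\kappa E_2*v=\kappa F.
\]
The function $W=\tilde v+\tilde k*\nu$ is locally absolutely continuous, $W(0)=0$, and
\[
W'=\tilde v-v+\nu+(\tilde k-k)*\nu=W.
\]
Hence $W=0$.
\end{proof}

\begin{lemma}\label{upper}
If $\nu_{p,q}\ge0$, then \eqref{osc} holds and $C(p,q)\le\Lambda(p,q)$.
\end{lemma}

\begin{proof}
We may assume that $\ave\vf=0$ and $\nm\vf p^p=\omega$. Adding the two inequalities in Theorem~\ref{D}(b) with $\theta=1$ and $m=u+1$, we get
\[
\ave{G(|\vf|-u)}\le0,\qquad u\ge0.
\]
Integrate this against $\nu(u)\,du$. By Lemma~\ref{ident}, the result is $\ave{F(|\vf|)}\le0$, which is \eqref{osc}.

It remains to justify the change in the order of integration. We have $\tilde k(y)\ge\mathrm{const}\,(1+y)^{-1}$, and $\tilde k*\nu=-\tilde v$ grows at most polynomially. Hence $\int_0^x\nu$ grows at most polynomially. Since $G$ is bounded below and $\vf$ has moments of all orders, the negative part of the double integral is finite.

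The bound on $C(p,q)$ follows from \eqref{osc} and \eqref{def}.
\end{proof}

\section{The sign of the weight}\label{sign}

The free term $v$ in \eqref{volterra} changes sign, so \eqref{positive} does not apply directly. We modify the equation using the second identity of Lemma~\ref{ident}.

\subsection{A comparison principle}
For a probability measure $\sigma$ on $[0,1)$, define
\[
M(x)=\sigma\big((x,\infty)\big),\qquad Lf=f-\sigma*\tilde f.
\]
Observe that $LE_1=M$. The next lemma reduces a whole range of exponents to a single one.

\begin{lemma}\label{compare}
Let $1<p_0<2$ and $0<X\le\infty$. Suppose that $Lk_{p_0}\ge0$ and $LE_{p_0-1}\ge M$ on $(0,X)$. Then $\nu_{p,q}\ge0$ on $(0,X)$ whenever $p_0\le p\le2\le q$ and $p<q$.
\end{lemma}

\begin{proof}
Subtracting $\sigma*(\tilde v+\tilde k_p*\nu)=0$ from \eqref{volterra} gives
\[
\nu=(LE_{p-1}-LE_{q-1})+(Lk_p)*\nu.
\]
Fix a point $x\in(0,X)$, $x\ne1$, at which the hypotheses hold. There is a positive measure $\lambda_x$, of mass $1-M(x)$, such that $(\sigma*\tilde f)(x)=\int f\,d\lambda_x$ for all $f$. The quantity
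\[
\frac{Lk_p(x)}{k_p(x)}=1-\int\Big|\frac{y-1}{x-1}\Big|^{p-2}d\lambda_x(y)
\]
is concave in $p$. It is non-negative at $p_0$ and equals $M(x)$ at $p=2$. So $Lk_p(x)\ge0$ for $p_0\le p\le2$. Similarly,
\[
\frac{LE_a(x)-M(x)}{E_a(x)}=1-\int\Big(\frac yx\Big)^{a-1}d\lambda_x(y)-M(x)\,\Gamma(a)\,x^{1-a}
\]
is concave in $a>0$, because $\Gamma$ is log-convex. It is non-negative at $a=p_0-1$ and vanishes at $a=1$. It is therefore non-negative on $[p_0-1,1]$ and non-positive on $[1,\infty)$. Thus $LE_{p-1}\ge M\ge LE_{q-1}$ on $(0,X)$, and \eqref{positive} applies.
\end{proof}

\subsection{The choice of $\sigma$}
Let $1<p<2$ and $q=2$. We first note that
\begin{equation}\label{gamma}
p-1\le\gamma<1,\qquad
\frac e\gamma=\Gamma(p-1)+\sum_{n=0}^\infty\frac1{n!\,(n+p-1)}.
\end{equation}
Indeed, for $t\le1$ the set $\{|x-1|\le t\}$ has measure $\frac2e\sinh t\le t$ with respect to $e^{-x}dx$, so $1/\gamma\le\int_0^1t^{p-2}dt$. Jensen's inequality gives $1/\gamma\ge(2/e)^{p-2}>1$. The series comes from splitting the integral for $1/\gamma$ at $x=1$.

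On $(0,1)$ we have $k=\gamma\sum_{j\ge0}(2-p)_jE_{j+1}$, where $(a)_j=a(a+1)\cdots(a+j-1)$. The resolvent $R=k+k*k+\cdots$ satisfies $R=k+k*R$. Hence $R=\sum_{n\ge1}r_nE_n$ on $(0,1)$, where
\begin{equation}\label{rec}
r_0=1,\qquad r_{n+1}=\gamma\sum_{j=0}^n(2-p)_j\,r_{n-j}.
\end{equation}
This power series converges on $[0,1)$, since its coefficients are positive and $R$ is locally integrable. From $\nu=v+R*v$ we obtain
\begin{equation}\label{nuseries}
\nu=\sum_{n=0}^\infty r_nD_n\ \text{ on }(0,1),\qquad D_n=E_{n+p-1}-E_{n+1}.
\end{equation}
In particular, $\nu$ is continuous on $(0,1)$.

Put $d_n=r_{n+1}-r_n$. Then $d_0=\gamma-1$, and for $n\ge1$ the recursion gives
\[
d_n=\gamma\sum_{j=0}^{n-2}(2-p)_j\,d_{n-1-j}+\gamma\,(2-p)_{n-1}(\gamma+n-p).
\]
By \eqref{gamma} and induction, $d_n\ge0$ for all $n\ge1$.

\begin{lemma}\label{sigma}
There are $T\in(0,1)$ and a probability measure $\sigma$ on $[0,T]$ such that:
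\begin{enumerate}
\item[(i)] $Lk\ge0$ on $(0,1)$;
\item[(ii)] on $(0,T]$ we have $LE_{p-1}-M=\nu$ and $M=-\sum_{n\ge0}d_nE_{n+1}$;
\item[(iii)] if $\nu(T)\ge0$, then $LE_{p-1}\ge0=M$ on $(T,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $R'-R=\sum_{n\ge1}d_nE_n$, the measure $\sigma^*=\gamma\delta_0+(R'-R)\,dx$ on $[0,1)$ is positive. Since $R(0)=\gamma$, we have on $(0,1)$
\[
\sigma^**\tilde f=(R*\tilde f)'-R*\tilde f=\tilde f(0)R-R*f.
\]
Taking $f=k$ and $f=v$ gives
\begin{equation}\label{star}
\sigma^**\tilde k=k,\qquad v-\sigma^**\tilde v=\nu.
\end{equation}
On $(0,1)$ the function $\tilde k$ is bounded and $k$ is not, so $\sigma^*$ has infinite mass. As $\gamma<1$, there is $T\in(0,1)$ with $\sigma^*([0,T])=1$. Let $\sigma$ be the restriction of $\sigma^*$ to $[0,T]$. Then (i) and (ii) follow from \eqref{star} and the formula for $\sigma^*$.

For (iii), let
\[
\psi(x)=E_{p-1}(x)-\tilde E_{p-1}(x)=\frac{2-p}{\Gamma(p-1)}\int_0^\infty(x+z)^{p-3}e^{-z}\,dz.
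\]
This function is positive and log-convex, and $\tilde E_{p-1}=1-1*\psi$. Since $\sigma*1=1-M$, we get $LE_{p-1}-M=\psi-M*\psi$. For $x\ge T$ this reads
\[
\frac{LE_{p-1}(x)}{\psi(x)}=1-\int_0^TM(z)\,\frac{\psi(x-z)}{\psi(x)}\,dz.
\]
By log-convexity the right side is non-decreasing in $x$. At $x=T$ it equals $\nu(T)/\psi(T)$.
\end{proof}

\subsection{The exponents $3/2$ and $7/5$}
Formulas \eqref{gamma} and \eqref{rec} give the following rounded values of $r_n$; recall that $r_1=\gamma$.
\[
\begin{array}{c|cc}
n&p=3/2&p=7/5\\\hline
1&0.57863&0.47680\\
2&0.62413&0.51342\\
3&0.96253&0.83894\\
4&2.0736&1.9552\\
5&6.1742&6.2591\\
6&24.552&26.290\\
7&124.18&138.18\\
8&763.48&
\end{array}
\]

\begin{lemma}\label{pos}
If $3/2\le p\le2\le q$ and $p<q$, then $\nu_{p,q}\ge0$.
\end{lemma}

\begin{proof}
Take $\sigma$ from Lemma~\ref{sigma} for the exponent $3/2$, and write $k=k_{3/2}$, $\nu=\nu_{3/2,2}$. We verify the hypotheses of Lemma~\ref{compare} with $p_0=3/2$ and $X=\infty$.

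\emph{Step 1: $LE_{1/2}\ge1.262\,M$ on $(0,\infty)$.} By Lemma~\ref{sigma}(ii) and (iii), it is enough to show that $\nu-0.262M\ge0$ on $(0,T]$. For $n\ge1$ we have $D_n>0$ on $(0,1)$, because $\Gamma(n+\frac12)<\Gamma(n+1)$. Dropping non-negative terms, we obtain
\[
\nu-0.262M\ge H:=S_1+0.262\,S_2,\qquad
S_1=\sum_{n=0}^8r_nD_n,\quad S_2=\sum_{n=0}^7d_nE_{n+1}.
\]
The function $H$ is convex on $(0,1)$. Indeed, $D_n''=D_{n-2}>0$ for $n\ge3$, so
\begin{align*}
H''(x)&\ge\frac1{\sqrt{\pi x}}\Big(\frac3{4x^2}-\frac{r_1}{2x}+r_2\Big)-r_2+0.262\,d_2\\
&\ge\frac1{\sqrt\pi}\Big(\frac34-\frac{r_1}2+r_2\Big)-r_2+0.262\,d_2>0.07.
\end{align*}
At $x=0.6$ the two finite sums and their derivatives are, to within $10^{-4}$,
\[
S_1=0.0715,\qquad S_2=-0.2491,\qquad S_1'=-0.2154,\qquad S_2'=0.8014.
\]
Thus $H(0.6)>0.006$ and $|H'(0.6)|<0.006$. The tangent line to $H$ at $0.6$ is positive on $(0,1)$, and hence so is $H$.

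\emph{Step 2: $Lk\ge0$ on $(0,\infty)$.} On $(0,1)$ this is Lemma~\ref{sigma}(i). For $0\le s\le1$, put
\[
V(s)=\frac{\tilde k(1-s)}{\gamma\sqrt\pi}=e^{-s}\Big(1+\frac1{\sqrt\pi}\int_0^sz^{-1/2}e^z\,dz\Big).
\]
Then $V'=(\pi s)^{-1/2}-V$, so $V''<0$ at every critical point of $V$. Also,
\[
V(0.2)=1.2611\ldots<1.2615\ldots=(0.2\pi)^{-1/2}.
\]
Hence $V$ increases on $(0,0.2]$. For $s>0.2$ it can increase only where $V\le(\pi s)^{-1/2}$. Therefore $V<1.262$ on $[0,1]$.

For $t>0$ we have $k(1+t)=\gamma\sqrt\pi\,E_{1/2}(t)$ and $\tilde k(1+t)=\gamma\sqrt\pi\,\tilde E_{1/2}(t)$. Splitting the integral with respect to $\sigma$ at $t$, we get
\[
\frac{Lk(1+t)}{\gamma\sqrt\pi}=LE_{1/2}(t)-\int_{z>t}V(z-t)\,d\sigma(z)\ge LE_{1/2}(t)-1.262\,M(t).
\]
This is non-negative by Step 1.
\end{proof}

\begin{lemma}\label{neg}
If $1<p\le7/5$, then $\nu_{p,2}$ is negative on some subinterval of $(0,1)$.
\end{lemma}

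\begin{proof}
First let $p=7/5$. Then $\gamma<\frac12$, and induction in \eqref{rec} gives
\[
r_{n+1}\le\gamma\Big(\sum_{j=0}^{n-1}j!\,(n-1-j)!+n!\Big)\le2\gamma\,n!\le n!.
\]
At $x=0.6$, the terms of \eqref{nuseries} with $n\le7$ sum to $-0.0313\ldots$ The remaining terms sum to at most
\[
\sum_{n\ge8}(n-1)!\,E_{n+0.4}(0.6)\le\frac{7!\,E_{8.4}(0.6)}{1-0.6}<0.026.
\]
Hence $\nu_{7/5,2}(0.6)<0$.

Now suppose that $\nu_{p,2}\ge0$ on $(0,1)$ for some $p\in(1,7/5)$. By Lemma~\ref{sigma}, the hypotheses of Lemma~\ref{compare} hold with $p_0=p$ and $X=1$. That lemma gives $\nu_{7/5,2}\ge0$ on $(0,1)$, a contradiction.
\end{proof}

\section{Optimizers and converse inequalities}\label{optimizers}

\subsection{The two-sided logarithm}

\begin{lemma}\label{log}
Let $p\ge1$. Then $w<1$. The oscillation $\Delta_p(\vf_p,(0,b))$ equals $\omega$ if $0<b\le w/2$ or $b=1$, and it is strictly less than $\omega$ if $w/2<b<1$. Consequently, $\nm{\vf_p}p^p=\omega$.
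\end{lemma}

\begin{proof}
Let $U(m)=\int_0^\infty|x+m|^pe^{-x}dx$ for $m\in\mathbb R$. Then
\[
U'(m)=U(m)-|m|^p,\qquad U(-1)=\omega,\qquad U_0:=U(0)=\Gamma(p+1)\ge1.
\]
For $0<m\le1$, solving the differential equation gives
\begin{align*}
A&:=U(m)-U_0=\int_0^m\big(U_0-(m-s)^p\big)e^s\,ds,\\
B&:=U_0-U(-m)=\int_0^m\big(U_0-(m-s)^p\big)e^{-s}\,ds.
\end{align*}
Both integrands are positive. Taking $m=1$ in $B$ shows that $w<1$. Since $(1-m)e^{2m}<1+m$, we also have
\begin{equation}\label{AB}
(1-m)A<(1+m)B.
\end{equation}
Jensen's inequality gives
\begin{equation}\label{U}
U(y)\ge(1+y)^p\ge(1+y)y^{p-1},\qquad y>0.
\end{equation}

The distribution of $\vf_p$ is $(1-w)\delta_0+\frac w2e^{-|x|}dx$. Write $\Delta=\Delta_p(\vf_p,(0,b))$ and $m=\av{\vf_p}{(0,b)}$. If $b=1$, then $\Delta=wU_0=\omega$. If $b\le w/2$, then $\vf_p$ has a shifted exponential distribution on $(0,b)$, and again $\Delta=\omega$. In all other cases $0<m<1$.

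If $w/2<b\le1-w/2$, then $m=w/(2b)$ and $\Delta=(1-m)m^p+mU(-m)$. This expression equals $\omega$ at $m=1$, and its derivative is
\[
(1-m)\big(pm^{p-1}-m^p+U(-m)\big)>0.
\]
So $\Delta<\omega$.

Finally, let $1-w/2<b<1$, and put $y=m-\vf_p(b)>m$. Since $\ave{\vf_p}=0$, we have $m=(1-b)(1+y)$. Subtracting the integral of $|\vf_p-m|^p-\omega$ over $(b,1)$ from its integral over $Q$ gives
\[
b(\Delta-\omega)=(1-w)m^p+\frac w2(A-B)-m\,\frac{U(y)-\omega}{1+y}.
\]
The last fraction increases with $y$: its derivative has the sign of $yU(y)-(1+y)y^p+\omega$, which is positive by \eqref{U}. We may therefore replace $y$ with $m$. Using $U(m)-\omega=(1-w)U(m)+wA$, we get
\[
b(\Delta-\omega)\le(1-w)\Big(m^p-\frac{mU(m)}{1+m}\Big)+w\,\frac{(1-m)A-(1+m)B}{2(1+m)}.
\]
This is negative by \eqref{U} and \eqref{AB}. The value of the norm follows from Corollary~\ref{ends}.
\end{proof}

Since $\ave{|\vf_p|^q}=w\Gamma(q+1)$, the function $\vf_p$ gives equality in \eqref{osc}, and
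\begin{equation}\label{lower}
C(p,q)^q\ge w\,\Gamma(q+1)\,\omega^{-q/p}=\Lambda(p,q)^q,\qquad1\le p<q.
\end{equation}

\subsection{Perturbing the logarithm}

\begin{lemma}\label{perturb}
If $1<p<q$ and $\nu_{p,q}<0$ on a set of positive measure, then $C(p,q)>\Lambda(p,q)$.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{weight}. Choose $N>0$ and a non-negative $\zeta\in C_c^\infty(0,N)$ with $\int\nu\zeta<0$. With $R=k+k*k+\cdots$, put
\[
\eta(u)=\zeta''(u)+\int_0^\infty R(y)\zeta''(u+y)\,dy,\qquad u\ge0.
\]
This function is continuous, vanishes for $u\ge N$, and satisfies $\eta(u)-\int_0^\infty k(y)\eta(u+y)\,dy=\zeta''(u)$. It follows that
\begin{equation}\label{eta}
\int_u^\infty G(x-u)\eta(x)\,dx=-\kappa\zeta(u),\qquad u\ge0,
\end{equation}
because both sides have the same second derivative and vanish for large $u$. Integrating \eqref{eta} against $\nu$ and using Lemma~\ref{ident} gives $\int F\eta=-\int\nu\zeta>0$.

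For small $\tau\ge0$, let $f_\tau(x)=e^{-x}+\tau\eta(x)>0$ and $w_\tau=\omega/\int_0^\infty x^pf_\tau$. Let $\mu_\tau$ be the probability measure that has density $\frac12w_\tau f_\tau(|x|)$ away from $0$ and an atom at $0$. This is possible because $w_0=w<1$. Then
\begin{equation}\label{gain}
\int|x|^pd\mu_\tau=\omega,\qquad
\int|x|^qd\mu_\tau=\Gamma(q+1)\Big(w+\tau w_\tau\int F\eta\Big).
\end{equation}
Let $\vf^\tau$ be the non-increasing function with distribution $\mu_\tau$. In view of \eqref{gain} and \eqref{lower}, it suffices to prove that
\begin{equation}\label{small}
\nm{\vf^\tau}p^p\le\omega+o(\tau)\qquad\text{as }\tau\to0^+.
\end{equation}

By Corollary~\ref{ends}, only the intervals $(0,b)$ matter. Up to normalization, the distribution of $\vf^\tau$ on such an interval is one of the following:
\begin{enumerate}
\item the restriction of $\mu_\tau$ to $(u,\infty)$, with $u\ge0$;
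\item its restriction to $(0,\infty)$, plus a fraction $\beta\in[0,1]$ of the atom;
\item its restriction to $[-u,\infty)$, with $0\le u\le\infty$.
\end{enumerate}
In case (1) with $u\ge N$, the oscillation is exactly $\omega$. The remaining parameters, joined end to end, form a compact interval $K$. Denote the oscillation by $\Delta(z,\tau)$, $z\in K$. The masses of these measures are bounded away from zero, their tails are exponential, and $|x|^p$ is continuously differentiable. Hence $\Delta$ and $\partial_\tau\Delta$ are jointly continuous.

By Lemma~\ref{log}, $\Delta(z,0)\le\omega$, with equality only in case (1) and for the whole measure. For the whole measure, $\partial_\tau\Delta=0$ by \eqref{gain}. In case (1), at $\tau=0$, the mean is $u+1$ and its $\tau$-derivative is $e^u\int_u^\infty(x-u-1)\eta(x)\,dx$. The derivative of the $p$-th moment with respect to its center is $-U'(-1)=1-\omega$. Therefore, by \eqref{eta},
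\begin{align*}
\partial_\tau\Delta(z,0)&=e^u\int_u^\infty\big(|x-u-1|^p-\omega+(1-\omega)(x-u-1)\big)\eta(x)\,dx\\
&=-\kappa e^u\zeta(u)\le0.
\end{align*}
Now let $z_\tau$ maximize $\Delta(\cdot,\tau)$ on $K$. Then
\[
\Delta(z_\tau,\tau)\le\omega+\tau\,\partial_\tau\Delta(z_\tau,0)+o(\tau).
\]
Every limit point $z$ of $z_\tau$ satisfies $\Delta(z,0)=\omega$, and hence $\partial_\tau\Delta(z,0)\le0$. This proves \eqref{small}.
\end{proof}

\subsection{The optimizer for $p=1$}
If $\vf$ is non-increasing and $\Phi(t)=\int_0^t\vf$, then
\begin{equation}\label{chord}
\Delta_1(\vf,(0,b))=\frac2b\max_{0\le s\le b}\Big(\Phi(s)-\frac sb\,\Phi(b)\Big).
\end{equation}
Define the concave non-decreasing function
\[
\Psi(t)=\min_{n\ge1}\frac n2\,t^{1-1/n},\qquad0<t\le1.
\]
The $n$-th term is at most the $(n+1)$-st exactly when $t\ge t_n$. So $\Psi=\frac12$ on $[\frac14,1]$, and $\Psi$ equals the $n$-th term on $[t_n,t_{n-1}]$. Consequently,
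\[
\Phi_\star(t):=\int_0^t\vf_\star=\min\{\Psi(t),\Psi(1-t)\},
\]
and $\vf_\star$ is non-increasing.

\begin{lemma}\label{one}
$\nm{\vf_\star}1=1$.
\end{lemma}

\begin{proof}
We have $\Delta_1(\vf_\star,Q)=2\Phi_\star(\frac12)=1$. By Corollary~\ref{ends} and \eqref{chord}, it remains to show that
\begin{equation}\label{need}
\Phi_\star(s)-\frac sb\,\Phi_\star(b)\le\frac b2,\qquad0<s<b<1.
\end{equation}
If $b\le\frac34$, then $\Phi_\star=\Psi$ on $(0,b]$, and $\Psi(b)/b=\frac n2b^{-1/n}$ for some $n$. The arithmetic--geometric mean inequality gives
\[
\frac{\Psi(b)}b+\frac b{2s}=\frac12\Big(nb^{-1/n}+\frac bs\Big)\ge\frac{n+1}2\,s^{-1/(n+1)}\ge\frac{\Psi(s)}s,
\]
which is \eqref{need}.

If $b>\frac34$, then $\Phi_\star(b)=\Psi(1-b)\ge2(1-b)$ by concavity. The left side of \eqref{need} is then at most $\min\{\sqrt s,\frac12\}-2(1-b)s$. This expression is largest at $s=\frac14$, where it equals $b/2$.
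\end{proof}

\section{Proofs of the main inequalities}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{A}]
The upper estimates follow from Lemmas~\ref{pos} and~\ref{upper}. By Lemma~\ref{log} and \eqref{lower}, both are attained by $\vf_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The norm of $\vf_\star$ was computed in Lemma~\ref{one}. To prove \eqref{convex}, we may assume that $\ve=1$, that $\ave\vf=0$, and, by Theorem~\ref{D}, that $\vf$ is non-increasing. By \eqref{chord},
\[
\frac{\Phi(s)}s-\frac{\Phi(b)}b\le\frac b{2s},\qquad0<s<b\le1.
\]
This estimate and its iteration go back to Korenovskii \cite{k1,k2}, and a related optimization over the number of steps appears in \cite{le}. Apply it with $s=t^{j/n}$ and $b=t^{(j-1)/n}$ for $j=1,\dots,n$, and add. The result is $\Phi(t)/t\le\frac n2t^{-1/n}$ for every $n$, that is, $\Phi\le\Psi$. The same argument for $-\vf(1-t)$ gives $\Phi(t)\le\Psi(1-t)$.

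Thus $\vf$ and $\vf_\star$ are non-increasing and $\int_0^t\vf\le\int_0^t\vf_\star$ for all $t$, with equality at $t=1$. Under these conditions, the majorization theorem of Hardy, Littlewood, and P\'olya \cite{hlp} gives $\ave{f(\vf)}\le\ave{f(\vf_\star)}$ for every convex $f$. Taking $f(x)=|x|^q$ and using \eqref{def} yields \eqref{series}.

For $q=2$, the terms of \eqref{series} with $n\le14$ contribute $2.826\ldots$ Since $\vf_\star\le en/2$ on $(t_n,t_{n-1})$ and $t_{n-1}\le e^{1-n}$, the others contribute less than $0.0013$. So $C(1,2)=1.681\ldots$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The inequality is \eqref{lower}. The criterion for equality follows from Lemmas~\ref{upper} and~\ref{perturb}. The last assertion then follows from Lemma~\ref{neg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
By homogeneity and rescaling, it suffices to show that $\ave\vf=0$ and $\nm\vf0\le1$ imply $\ave{|\vf|}\le3.6$. Let $g(x)=\chi_{(-1,\infty)}(x)\log|x|$. Then $g(x)\le\log|x|$ everywhere, and $g\le0$ on $(-\infty,0]$. As in \eqref{sunest}, Lemma~\ref{sun} gives
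\[
\ave{g(\pm\vf-m)}\le0,\qquad m\ge0,
\]
where the value $-\infty$ is allowed. The negative part of $g$ is integrable on $\mathbb R$, so we may integrate over $m\in(0,\infty)$ and change the order of integration. Adding the results for the two signs, we get $\ave{P(|\vf|)}\le0$, where
\[
P(x)=\int_{-\infty}^xg+\int_{-\infty}^{-x}g=
\begin{cases}
-2,&0\le x\le1,\\
x\log x-x-1,&x\ge1.
\end{cases}
\]
The function $P$ is convex and non-decreasing, and $P(3.6)>0$. By Jensen's inequality, $\ave{|\vf|}<3.6$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{F}]
For $3/2\le p<2$, formula \eqref{cp} reads $c_p^p=\frac12\Gamma(p+1)(2w)^{1-p/2}$. The quantity
\[
w=\frac1e\Big(1+\frac1{\Gamma(p+1)}\int_0^1t^pe^t\,dt\Big)
\]
decreases strictly in $p\ge1$ and equals $\frac12$ at $p=2$. This settles that range.

For $0<p<r<2$, H\"older's inequality gives $\Delta_r^{2-p}\le\Delta_p^{2-r}\Delta_2^{r-p}$ on every interval. Hence
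\begin{equation}\label{holder}
c_p^p\ge c_r^{\,r(2-p)/(2-r)}.
\end{equation}
With $r=1$, we get $c_p^p\ge c_1^{2-p}>2^{p-2}$ for $0<p\le1$.

For $1\le p\le7/6$, we have
\[
c_p\ge c_1>0.594>0.591>\big(\tfrac12\Gamma(\tfrac{13}6)\big)^{6/7}\ge\big(\tfrac12\Gamma(p+1)\big)^{1/p}.
\]

For $7/6\le p\le3/2$, take $r=3/2$ in \eqref{holder} to get $c_p^p\ge c_{3/2}^{6-3p}$, where $c_{3/2}=0.7848\ldots$ Since $\Gamma$ is log-convex, it is enough to check that $c_{3/2}^{6-3p}>\frac12\Gamma(p+1)$ at the two endpoints. At $p=7/6$ the two sides are $0.545\ldots$ and $0.541\ldots$; at $p=3/2$ they are $0.695\ldots$ and $0.664\ldots$
\end{proof}

\section{Other functionals and settings}\label{other}

\subsection{Exponential integrals}
Taking $f(x)=e^x$ in Theorem~\ref{B} gives the sharp integral John--Nirenberg inequality for the classical norm:
\[
\sup_{\nm\vf1\le\ve}\ave{e^{\vf-\ave\vf}}=\int_0^1e^{\ve\vf_\star(t)}\,dt.
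\]
Upper and lower bounds for this supremum were given in \cite[Theorem 1.1]{s}. Since $\vf_\star(t)=\frac e2\log\frac1t+O(1)$ as $t\to0$, the integral is finite exactly when $\ve<2/e$, in agreement with \cite{k1}.

For $3/2\le p\le2$, all powers $q\ge2$ have the same optimizer. Summing the Taylor series, we obtain the sharp bound
\[
\big\langle e^{|\vf-\ave\vf|}-|\vf-\ave\vf|\big\rangle\le1+\frac{w\ve^2}{1-\ve},
\qquad\ve=\omega(p)^{-1/p}\nm\vf p<1.
\]
The case $p=2$ is in \cite[Section 9.3]{sv}.

\subsection{An example with $p>2$}
Theorem~\ref{C} also applies above $2$. For $p=4$ we have $k_4(x)=(x-1)^2$, and the Laplace transform of $\nu_{4,5}$ is $1/(s(s^2+2))$. Thus $\nu_{4,5}(x)=\frac12(1-\cos\sqrt2\,x)\ge0$. Since $\omega(4)=9$, this gives $C(4,5)=(5/\sqrt3)^{1/5}$.

\subsection{Rectangles}
Lemma~\ref{sun} holds in $\mathbb R^n$ with intervals replaced by rectangles with sides parallel to the axes \cite{kls}. So the implication (a)$\Rightarrow$(b) of Theorem~\ref{D} and the proof of Theorem~\ref{E} carry over to $\BMO$ defined by such rectangles. A function of one coordinate has the same norms in that setting as on the interval. Hence Theorems~\ref{A}, \ref{B}, \ref{C}, and~\ref{E} hold for rectangles in every dimension, with the same constants. The argument does not apply to cubes.

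\end{document}
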